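# A short proof of Huff's theorem on conelike soap films spanning tetrahedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huff proved that every tetrahedron in a two-parameter symmetric family is spanned by a conelike soap film, and he described six regimes. We give a short proof in which one formula produces all the non-flat films. It needs no extremal length, no parameter problem and no coordinate computation of boundary curves.

## 1. The theorem

Let $s,t>0$ with $s^2+t^2<1$, and put $h=\sqrt{1-s^2-t^2}$. In coordinates $(x,y,x_3)$, the *wire* $T_{st}$ is the union of the six edges of the tetrahedron with vertices
$$(\pm s,0,0),\qquad (0,\pm t,h).$$
This is the tetrahedron of [H], translated upward by $h/2$. It has a bottom edge, a top edge and four slanted edges.

A *soap film spanning* $T_{st}$ is a finite union of compact embedded minimal sheets, disjoint except along their edges, that obeys Plateau's laws:

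- The edges of the sheets make up the wire and finitely many *$Y$-curves*. Along each $Y$-curve three sheets meet at $120^\circ$.
- Off the wire, $Y$-curves end only at *$T$-points*, where four of them meet at the angle $\theta_T=\arccos(-1/3)$.
- Two sheets that share a segment of the wire meet there at an angle of at least $120^\circ$.

These laws are motivated by the theory of Almgren minimal sets [T]. They are exactly the conditions verified in [H], and, as there, no comparison of areas is made. A film is *conelike* if it is contractible and has exactly four $Y$-curves and one $T$-point.

**Theorem** (Huff [H, Theorem 1.1]). *Every $T_{st}$ is spanned by a conelike soap film $M$, symmetric in the planes $x=0$ and $y=0$. It has two upper $Y$-curves $Y_1,Y_2$ in $x=0$ and two lower $Y$-curves $Y_3,Y_4$ in $y=0$. Let $p$ be its $T$-point, and let $\theta_{\rm top},\theta_{\rm bot}$ be the angles subtended at $p$ by the top and bottom edges. The film is non-flat except in case 2, and the following hold.*

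1. *If $s+t<\sqrt2h$, then $\theta_{\rm top},\theta_{\rm bot}<\theta_T$, and $M$ has an explicit parametrization.*
2. *If $s+t=\sqrt2h$, then $M$ is the flat cone over $T_{st}$ with vertex $p$. The point $p$ is the centroid if and only if $s=t=1/2$.*
3. *If $s+t>\sqrt2h$ and $s,t\le\sqrt3h$, then $\theta_{\rm top},\theta_{\rm bot}>\theta_T$, and $M$ has an explicit parametrization.*
4. *If $s>\sqrt3h\ge t$, then $Y_1,Y_2$ end in the interior of the top edge.*
5. *If $t>\sqrt3h\ge s$, then $Y_3,Y_4$ end in the interior of the bottom edge.*
6. *If $s,t>\sqrt3h$, then all four $Y$-curves end in the interiors of these edges.*

The curves $s+t=\sqrt2h$, $s=\sqrt3h$ and $t=\sqrt3h$ are Huff's ellipses
$$3s^2+3t^2+2st=2,\qquad 4s^2+3t^2=3,\qquad 3s^2+4t^2=3.$$

We have corrected two misprints in the arXiv version of [H]. The first ellipse is once mistyped, and the regions for cases 4 and 5 are interchanged. Our assignment agrees with the proof in [H, §3.1.1]. It is also the only one the geometry allows. The dihedral angle at the top edge is $2\arctan(s/h)$, so two sheets inside the tetrahedron can meet along that edge at $120^\circ$ or more only if $s\ge\sqrt3h$.

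### Previous work

The cone over the regular tetrahedron was treated by Taylor [T] and by Lawlor and Morgan [LM]. Later work includes surfaces of positive genus on elongated tetrahedra [BPP] and the classification of boundary cones [DG]. The only proof of the theorem above that I know is Huff's.

Huff reduces by symmetry to one sheet, predicts its Gauss image, and applies the Weierstrass representation. He uses the fact that the Hopf differential is real along curvature lines and imaginary along asymptotic lines (see [HK]). We keep this starting point.

He then seeks a vertex-preserving conformal map from the Gauss image onto a Euclidean polygon with unknown side lengths. For triangles this is immediate. For pentagons he uses extremal length estimates and a two-parameter continuity argument, and the quadrilaterals are left to the reader. The boundary curves are checked coordinate by coordinate, and embeddedness comes from Radó's theorem.

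### What is new

The contribution is the proof, which is simpler in three ways.

- **There is no parameter problem.** We first map the half-plane onto the Gauss image, and then write down the Hopf differential with singularities at the preimages of the corners. This is formula (4), the square of a Schwarz–Christoffel differential. The Euclidean polygon is never needed, and triangles, quadrilaterals and pentagons are treated at once.
- **There are no circle-intersection computations.** The six regimes are given by the signs of one monotone function at three points; see (1).
- **There are no boundary computations.** The identities (7) give the direction of every boundary arc. No signs have to be tracked, because the directions of its sides determine a triangle up to translation and a homothety of either sign.

No result of [H] is used. Existence rests on the Riemann mapping theorem with its boundary extension for Jordan domains, Schwarz reflection, the Weierstrass formula and winding numbers.

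## 2. A spherical polygon

We first define the region that will be the Gauss image of one sheet. Use $(n_1,n_2)$ as coordinates on the upper unit hemisphere. Let $v=(s,t,-h)$, the unit vector from $(0,-t,h)$ to $(s,0,0)$, and set
$$L(n_1,n_2)=v\cdot n=sn_1+tn_2-h\sqrt{1-n_1^2-n_2^2}.$$
On the quarter $n_1,n_2\ge0$, both partial derivatives of $L$ are positive. Moreover $L<0$ at the pole and $L>0$ on the equator. So in this quarter the great circle $L=0$ is a graph of negative slope that joins the two axes and misses the equator. We have
$$2L(\tfrac12,\tfrac12)=s+t-\sqrt2h,\qquad 2L(\tfrac12,0)=s-\sqrt3h,\qquad 2L(0,\tfrac12)=t-\sqrt3h. \tag{1}$$

Put $n^*=(\frac12,\frac12,\frac1{\sqrt2})$. Until Section 4 assume $L(n^*)\neq0$, and define
$$\Omega=\begin{cases}\{n_1>\frac12,\ n_2>\frac12,\ L<0\}&\text{if }L(n^*)<0,\\[2pt] \{0<n_1<\frac12,\ 0<n_2<\frac12,\ L>0\}&\text{if }L(n^*)>0.\end{cases}$$
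In our coordinates, $\Omega$ is the piece cut from a quadrant or a square, at its corner $n^*$, by a decreasing graph. It is therefore a Jordan domain, and $n_3>0$ on $\overline\Omega$. Its boundary consists of three paths.

- The path $\sigma_1$ starts at $n^*$ and follows $n_1=\frac12$ until it meets $L=0$. The only exception is when $s>\sqrt3h$. Then, by (1), it reaches $(\frac12,0)$ first, *bends* there, and follows $n_2=0$ until it meets $L=0$. In either case call its endpoint $q_1$.
- The path $\sigma_2$, from $n^*$ to $q_2$, is defined in the same way with $n_1,n_2$ exchanged. It bends if and only if $t>\sqrt3h$.
- The path $\sigma_0$ is the arc of $L=0$ from $q_2$ to $q_1$.

The points $n^*,q_2,q_1$ are in counterclockwise order. Let $r_j$ be the bend of $\sigma_j$ if there is one, and let $r_j=q_j$ otherwise.

Near each corner, $\Omega$ is the intersection of two spherical caps with transversal boundaries. (If $s=\sqrt3h$, the constraint $n_2>0$ is redundant near $q_1$; similarly for $q_2$.) So all its angles lie in $(0,\pi)$. For unit vectors $e,e'$, the caps $e\cdot n>c$ and $e'\cdot n>c'$ form a corner whose angle has cosine
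$$\frac{cc'-e\cdot e'}{\sqrt{(1-c^2)(1-c'^2)}}.$$
This is unchanged if both inequalities are reversed. The cosines of the angles of $\Omega$ are therefore
$$\tfrac13\ \text{ at }n^*,\qquad 0\ \text{ at a bend},\qquad \tfrac{2s}{\sqrt3}\ \text{ at }q_1\text{ if }q_1=r_1,\qquad \tfrac{2t}{\sqrt3}\ \text{ at }q_2\text{ if }q_2=r_2. \tag{2}$$
In particular, the angle at $q_j$ is acute when $\sigma_j$ does not bend.

## 3. One sheet

Let $\Delta$ be the closed triangle in the $xy$-plane with vertices $O=(0,0)$, $A_1=(0,-t)$ and $A_2=(s,0)$.

**Proposition.** *There is $u\in C^1(\Delta)$ with minimal graph such that $u(A_1)=h$, $u(A_2)=0$, and $u$ is affine on $A_1A_2$. The upward unit normal of the graph is a homeomorphism $\nu:\Delta\to\overline\Omega$ that takes $OA_1$, $OA_2$, $A_1A_2$ onto $\sigma_1$, $\sigma_2$, $\sigma_0$ respectively.*

**Proof.**

*Step 1: the formula.* Let $\mathbb H$ be the open upper half-plane and $D=\mathbb H\cup\mathbb R\cup\{\infty\}$. Let $g$ be a Riemann map from $\mathbb H$ onto the image of $\Omega$ under the stereographic projection $n\mapsto(n_1+in_2)/(1+n_3)$. Then
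$$N=\frac{(2\operatorname{Re}g,\ 2\operatorname{Im}g,\ 1-|g|^2)}{1+|g|^2} \tag{3}$$
extends to a homeomorphism $D\to\overline\Omega$. Normalize it so that $\infty$, $a_2=0$ and $a_1=1$ go to $n^*$, $q_2$ and $q_1$. Put $b_j=N^{-1}(r_j)$, so that $b_2\le0$ and $b_1\ge1$. Choose a branch of the square root on $\mathbb H$ and define
$$f(z)=\frac1{z(z-1)\sqrt{(z-b_1)(z-b_2)}}, \tag{4}$$
$$X(z)=\operatorname{Re}\int_i^z\Phi\,\frac{f}{g'}\,dz,\qquad \Phi=\big(1-g^2,\ i(1+g^2),\ -2g\big). \tag{5}$$

We have $\Phi\ne0$ and $\Phi\cdot\Phi=\Phi\cdot N=0$. Hence, at each point, the map $R(w)=\operatorname{Re}(w\Phi)$ is a real-linear similarity of $\mathbb C$ onto the plane $N^\perp$. Since $f/g'$ has no zeros, $X$ is a conformal harmonic immersion of $\mathbb H$. It is thus a minimal surface with unit normal $N$. This is the Weierstrass representation.

*Step 2: $X$ extends continuously to $D$, and is a $C^1$ immersion on $D\setminus\{0,1,\infty\}$.* By Schwarz reflection, $g$ extends analytically across $\mathbb R$, with $g'\neq0$, except at the preimages of corners. So only those points need attention.

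If a real point $z_0$ goes to a corner of angle $\alpha\pi$, then
$$g'(z)=(z-z_0)^{\alpha-1}k(z),\qquad k\text{ continuous and nonzero near }z_0. \tag{6}$$
To recall why, take a Möbius map $m$ that sends the corner to $0$ and its two sides into the rays $\arg w=0$ and $\arg w=\alpha\pi$. By reflection, $(m\circ g)^{1/\alpha}$ is holomorphic and injective near $z_0$. So $m\circ g$ is $(z-z_0)^\alpha$ times a nonvanishing holomorphic function, and differentiation gives (6). Using the variable $-1/z$ gives $|g'|\asymp|z|^{-1-\alpha}$ at $\infty$.

Writing $\rho=|z-z_0|$, we read off from (2), (4) and (6):

| Point | Angle $\alpha\pi$ | Size of $f$ | Size of $f/g'$ |
|---|---|---|---|
| $\infty$ | $\alpha<1$ | $\lvert z\rvert^{-3}$ | $\lvert z\rvert^{\alpha-2}$ |
| $a_j=b_j$ | $\alpha<\frac12$ | $\rho^{-3/2}$ | $\rho^{-1/2-\alpha}$ |
| $a_j$, if $a_j\ne b_j$ | $\alpha<1$ | $\rho^{-1}$ | $\rho^{-\alpha}$ |
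| $b_j$, if $a_j\ne b_j$ | $\alpha=\frac12$ | $\rho^{-1/2}$ | $1$ |

Every entry in the last column is integrable along rays at the point in question, and $\Phi$ is bounded. So $X$ is continuous on $D$. In the last row the factors $(z-b_j)^{-1/2}$ in (4) and (6) cancel, so $f/g'$ is continuous and nonzero at $b_j$. This completes Step 2.

*Step 3: the boundary.* Differentiate (5) and (3) along the real axis, away from the preimages of corners. Since $\partial N/\partial\bar g=\Phi/(1+|g|^2)^2$, we get
$$X'=\frac{R(f\,\overline{g'})}{|g'|^2},\qquad N'=\frac{2R(\overline{g'})}{(1+|g|^2)^2}. \tag{7}$$

Outside $[b_2,b_1]$ the function $f$ is real, so $X'\parallel N'$. On $(b_1,\infty)$ we have $N_1=\frac12$, and hence $X_1'=0$. Likewise $X_2'=0$ on $(-\infty,b_2)$.

Inside $(b_2,b_1)$ the function $f$ is imaginary, so $X'$ is perpendicular to both $N$ and $N'$. Here $N$ runs along great circles, so $X'$ is parallel to their axes. These axes are the coordinate vector $e_1$ on $(b_2,0)$, the vector $v$ on $(0,1)$, and the coordinate vector $e_2$ on $(1,b_1)$. Altogether,
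$$X_2'=0\ \text{ on }(-\infty,0),\qquad X'\parallel v\ \text{ on }(0,1),\qquad X_1'=0\ \text{ on }(1,\infty). \tag{8}$$

Since $X'\neq0$ on $(0,1)$, the vector $X(0)-X(1)$ is a nonzero multiple of $v$. Multiply $X$ by a nonzero real constant and translate it so that
$$X(1)=(0,-t,h),\qquad X(0)=(s,0,0). \tag{9}$$
The constant may have either sign: (8) still holds, and $N$ is still a unit normal.

*Step 4: the surface is a graph.* Let $P=(X_1,X_2)$. By (8) and (9), $P(1)=A_1$, $P(0)=A_2$ and $P(\infty)=O$, and $P$ maps each of the three intervals in (8) into a line. Since $N_3>0$, vertical projection is injective on every tangent plane. By Step 2, $P'$ is therefore continuous and nonzero on each interval. So $P$ maps $\partial D$ homeomorphically onto $\partial\Delta$.

For the same reason, the Jacobian of $P$ never vanishes on $\mathbb H$, so it has constant sign. The number of preimages of a point off $\partial\Delta$ is then the absolute value of the winding number of $P|_{\partial D}$ about it. This is one inside $\Delta$ and zero outside. The open set $P(\mathbb H)$ thus lies in $\Delta$, and hence misses $\partial\Delta$. So $P:D\to\Delta$ is a homeomorphism, and a diffeomorphism in the interior.

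Put $u=X_3\circ P^{-1}$. Its upward normal is $\nu=N\circ P^{-1}$, and its gradient
$$\nabla u=-(\nu_1,\nu_2)/\nu_3 \tag{10}$$
extends continuously to $\Delta$. The boundary values of $u$ follow from (8) and (9). $\square$

## 4. Proof of the theorem

If $s+t\ne\sqrt2h$, take $u$ from the Proposition. Its graph is not flat, because $\nu$ is not constant. If $s+t=\sqrt2h$, take $u=(s-x-y)/\sqrt2$. This function has the same boundary values on $A_1A_2$, and $\nu\equiv n^*$.

**The film.** By the description of $\sigma_1$, there is $t_0\in(0,t]$ such that, at the points $(0,y)$,
$$\nu_1=\tfrac12,\ \ \nu_2>0\quad(-t_0<y\le0),\qquad\quad 0<\nu_1<\tfrac12,\ \ \nu_2=0\quad(-t\le y<-t_0). \tag{11}$$
Here $t_0<t$ if and only if $s>\sqrt3h$. In the flat case (11) holds with $t_0=t$.

By (10), $u(0,y)$ equals $h$ on $[-t,-t_0]$ and strictly decreases on $[-t_0,0]$. In the same way, $u(x,0)$ strictly decreases on an interval $[0,s_0]$ and vanishes on $[s_0,s]$. Here $0<s_0\le s$, and $s_0<s$ if and only if $t>\sqrt3h$. In particular $u_0=u(O)$ lies in $(0,h)$.

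Extend $u$ evenly in $x$ and $y$ to the rhombus $|x|/s+|y|/t\le1$. Let $M$ be the union of its graph, which consists of four minimal sheets, and the two planar fins
$$\{(0,y,x_3):|y|\le t_0,\ u(0,y)\le x_3\le h\},\qquad \{(x,0,x_3):|x|\le s_0,\ 0\le x_3\le u(x,0)\}.$$
One fin lies above the graph and the other below it, so the six sheets meet only along their edges. The set $M$ deformation retracts vertically onto the graph, which is a disc. So $M$ is contractible.

The edges of the sheets make up $T_{st}$ together with four curves issuing from $p=(0,0,u_0)$. The curves $Y_1,Y_2$ end at $(0,\mp t_0,h)$, and the curves $Y_3,Y_4$ end at $(\pm s_0,0,0)$.

**Plateau's laws.** Along the boundary curve over $OA_1$, write
$$\nu=\nu_1e_1+\sqrt{1-\nu_1^2}\;\eta,$$
where $\eta$ is the upward unit normal of that curve within the plane $x=0$. The inward conormals of the sheet and of its mirror image are
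$$\mu_\pm=\pm\sqrt{1-\nu_1^2}\;e_1-\nu_1\eta.$$
Where the fin is present, its inward conormal is $\eta$. We have
$$\mu_+\cdot\mu_-=2\nu_1^2-1,\qquad \mu_\pm\cdot\eta=-\nu_1.$$
By (11), all three products equal $-\frac12$ along $Y_1$, so the three sheets meet at $120^\circ$. Where two sheets share the top edge, (11) gives $\mu_+\cdot\mu_-<-\frac12$, so their angle exceeds $120^\circ$. The same computation applies over $OA_2$, with $e_1$, $\nu$, $\nu_1$ replaced by $-e_2$, $-\nu$, $\nu_2$ and with $\eta$ pointing downward.

At $O$ we have $\nu=n^*$. By (10), the four curves leave $p$ in the directions
$$(0,\pm\sqrt2,1),\qquad(\pm\sqrt2,0,-1).$$
Any two of these make an angle with cosine $-\frac13$, and the six sheets are tangent to the six sectors they span. So $p$ is a $T$-point, and $M$ is a conelike soap film.

**Cases 4, 5 and 6.** These are the criteria for $t_0<t$ and $s_0<s$ found above.

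**Case 2.** All six sheets are triangles with vertex $p=(0,0,s/\sqrt2)$, so $M$ is the cone. The centroid has height $h/2=(s+t)/(2\sqrt2)$, so it equals $p$ exactly when $s=t$. Given $s+t=\sqrt2h$, this means $s=t=\frac12$.

**The angles in cases 1 and 3.** Here $t_0=t$ and $s_0=s$. By (10) and (11), the slope of $Y_1$ has absolute value
$$\frac{\nu_2}{\sqrt{3/4-\nu_2^2}}.$$
This increases with $\nu_2$ and equals $1/\sqrt2$ at $\nu_2=\frac12$. In case 1 we have $n_2>\frac12$ on $\sigma_1\setminus\{n^*\}$. Hence $h-u_0>t/\sqrt2$, and
$$\theta_{\rm top}=2\arctan\frac{t}{h-u_0}<2\arctan\sqrt2=\theta_T.$$
In case 3 we have $n_2<\frac12$ on $\sigma_1\setminus\{n^*\}$, and the inequalities are reversed. The same argument on $Y_3$ treats $\theta_{\rm bot}=2\arctan(s/u_0)$.

**The explicit parametrization in cases 1 and 3.** There are no bends, so $f=(z(z-1))^{-3/2}$, and $g$ maps $\mathbb H$ onto a circular-arc triangle. By (2), its angles at the images of $0,1,\infty$ are
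$$\pi\alpha_0=\arccos\frac{2t}{\sqrt3},\qquad \pi\alpha_1=\arccos\frac{2s}{\sqrt3},\qquad \pi\alpha_\infty=\arccos\frac13.$$
As in [H], we use Schwarz's classical formula [N, Chapter V, §7]. It states that such a map is a quotient of two independent solutions of the hypergeometric equation with parameters $(\beta_+,\beta_-;1-\alpha_0)$, where $\beta_\pm=\frac12(1-\alpha_0-\alpha_1\pm\alpha_\infty)$. Thus $g=m\circ S$, where
$$S(z)=z^{\alpha_0}\,\frac{{}_2F_1(\beta_++\alpha_0,\ \beta_-+\alpha_0;\ 1+\alpha_0;\ z)}{{}_2F_1(\beta_+,\ \beta_-;\ 1-\alpha_0;\ z)},$$
and $m$ is the Möbius map that takes $S(0),S(1),S(\infty)$ to the stereographic images of $q_2,q_1,n^*$. Solving $n_1=\frac12$, $L=0$ gives
$$q_1=\left(\frac12,\ \frac{h\sqrt{3-4s^2}-st}{2(1-s^2)},\ \frac{t\sqrt{3-4s^2}+sh}{2(1-s^2)}\right).$$
The point $q_2$ is obtained by exchanging $s$ with $t$ and exchanging the first two coordinates.

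With these $f$ and $g$, formula (5), normalized by (9), parametrizes one curved sheet explicitly. The other three are its mirror images, and the fins are the plane regions defined above. This completes the proof. $\blacksquare$

## References

[BPP] G. Bellettini, M. Paolini and F. Pasquarelli, *Triple covers and a non-simply connected surface spanning an elongated tetrahedron and beating the cone*, Interfaces Free Bound. **20** (2018), 407–436.

[DG] C. De Lellis and F. Glaudo, *Boundary Plateau laws I*, arXiv:2610.37559 (2026).

[HK] D. Hoffman and H. Karcher, *Complete embedded minimal surfaces of finite total curvature*, in Geometry V (R. Osserman, ed.), Springer, 1997, 5–93.

[H] R. Huff, *Conelike soap films spanning tetrahedra*, Trans. Amer. Math. Soc. **362** (2010), 5063–5081. Numbering refers to arXiv:0809.0434.

[LM] G. Lawlor and F. Morgan, *Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms*, Pacific J. Math. **166** (1994), 55–83.

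[N] Z. Nehari, *Conformal Mapping*, McGraw-Hill, 1952; Dover reprint, 1975.

[T] J. E. Taylor, *The structure of singularities in soap-bubble-like and soap-film-like minimal surfaces*, Ann. of Math. **103** (1976), 489–539.
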